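\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\trace}{Tr}
\def\D{\mathbb D}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\T{\mathbb T}
\def\rhodiff{\mbox{$\triangle\!\!\!\!\ast\,$}}
\def\d{\,{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the multiplier theorem\\ on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the Ruzhansky--Wirth theorem on the
weak type $(1,1)$ and the $L^p$-boundedness of Fourier multipliers on
compact Lie groups. H\"ormander's condition on the kernel is obtained from
the Sobolev inequality on a ball, without frequency decompositions,
mollifiers or Leibniz rules for difference operators. Only the boundedness
of the symbol and the decay of one difference of top order are
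used.\footnote{Keywords: Fourier multipliers, compact Lie groups,
singular integrals}
\end{abstract}

{\bf 1. Introduction.}

Throughout, $G$ is a compact Lie group, $n=\dim G\ge1$, the identity is
denoted by $1$, and $|E|$ is the normalised Haar measure of $E\subset G$.
For an irreducible unitary representation $\xi$ of degree $d_\xi$ we write
$\widehat f(\xi)=\int_G f(x)\xi(x)^*\d x$ and
$\langle\xi\rangle=\max\{1,\lambda_\xi\}$, where $\lambda_\xi^2$ is the
corresponding eigenvalue of the positive Laplacian. The Sobolev spaces
$H^s(G)$ carry the norms
\begin{equation}\label{eq:Hs}
 \|f\|_{H^s}^2=\sum\nolimits_{[\xi]\in\widehat G}
 d_\xi\langle\xi\rangle^{2s}\|\widehat f(\xi)\|_{HS}^2 ,
\end{equation}
which are equivalent to those defined in local coordinates. For $s=0$ this
is the $L^2$-norm, by Plancherel's theorem.

A continuous left-invariant operator $A:C^\infty(G)\to\mathcal D'(G)$ is the
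convolution with some $k\in\mathcal D'(G)$, and its symbol is
$\sigma_A=\widehat k$. Thus
\[
 Af(x)=f*k(x)=\int_G f(y)k(y^{-1}x)\d y,\qquad
 \widehat{Af}(\xi)=\sigma_A(\xi)\widehat f(\xi).
\]
The norm of $A$ on $L^2(G)$ equals $\sup_\xi\|\sigma_A(\xi)\|_{op}$. The
adjoint $A^*$ has the kernel $\overline{k(x^{-1})}$ and the symbol
$\sigma_A(\xi)^*$.

Difference operators act on the symbol by multiplying the kernel by a smooth
function vanishing at $1$. Following Ruzhansky and Wirth \cite{RW13}, we fix
a finite family $\Delta_0$ of irreducible unitary representations such that
\begin{equation}\label{eq:rho}
 \rho^2(x)=\sum\nolimits_{\xi\in\Delta_0}\bigl(d_\xi-\trace\xi(x)\bigr)
 \quad\text{is real and positive for all }x\ne1 .
\end{equation}
Their family is built from the adjoint representation, but \eqref{eq:rho} is
all that we need to know about it. The operator $\rhodiff$ is defined by
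$\rhodiff\widehat k=\widehat{\rho^2k}$. In the same way the functions
$\xi_{ij}-\delta_{ij}$, $\xi\in\Delta_0$, define differences of first order,
and $\D^\alpha$ stands for a product of $|\alpha|$ of these. We put
\[
 B_R=\{x\in G:\rho(x)<R\}.
\]
Constants denoted by $C$ depend only on $G$, its Laplacian and $\Delta_0$.

\bigskip
{\bf 2. Main results.}

Our aim is to prove the following form of the H\"ormander--Mikhlin theorem.

\begin{theorem}\label{thm:main}
Let $\varkappa$ be the least even integer with $\varkappa>n/2$, and let
$A:C^\infty(G)\to\mathcal D'(G)$ be continuous and left-invariant. Suppose
that
\begin{equation}\label{eq:hyp}
 \|\sigma_A(\xi)\|_{op}\le M
 \qquad\text{and}\qquad
 \|\rhodiff^{\varkappa/2}\sigma_A(\xi)\|_{op}\le M\langle\xi\rangle^{-\varkappa}
\end{equation}
for every $[\xi]\in\widehat G$. Then $A$ has weak type $(1,1)$ with constant
$CM$, and $\|Af\|_p\le C_pM\|f\|_p$ for $1<p<\infty$.
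\end{theorem}

This contains \cite[Theorem 1]{RW13}, proved in \cite{RW15}. There one
assumes, besides \eqref{eq:hyp}, that
$\|\D^\alpha\sigma_A(\xi)\|_{op}\le C_\alpha\langle\xi\rangle^{-|\alpha|}$ for
$1\le|\alpha|\le\varkappa-1$. These conditions need not be checked. For
instance, on $\T^n$ with $n\le3$ it suffices that $\sigma_A$ be bounded on
$\Z^n$ and that $\sigma_A(\ell)$ differ by $O(|\ell|^{-2})$ from the mean of
its values at the $2n$ neighbours of $\ell$.

We derive Theorem~\ref{thm:main} from an estimate for the weighted kernel.

\begin{theorem}\label{thm:kernel}
Under the assumptions of Theorem~\ref{thm:main}, the distribution
$K=\rho^\varkappa k$ belongs to $L^2(G)$. For all $R>0$ and $y\in B_R$ it
satisfies
\begin{align}
 \|K\|_{L^2(B_R)}&\le CMR^{\varkappa-n/2},\label{eq:size}\\
 \|K(y^{-1}\,\cdot\,)-K\|_{L^2(B_R)}
 &\le CMR^{\varkappa-n/2}\bigl(\rho(y)/R\bigr)^{1/2}.\label{eq:smooth}
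\end{align}
\end{theorem}

The reason is as follows. By the second condition in \eqref{eq:hyp},
convolution with $K$ gains $\varkappa$ derivatives. By the first, it has norm
$O(R^\varkappa)$ when restricted to $B_R$, because $\rho$ is a Euclidean
distance. These two bounds control the two terms of the Sobolev inequality at
scale $R$.

\bigskip
{\bf 3. Proofs.}

We quote two classical results. The first is the Sobolev inequality on the
open unit ball $U\subset\R^n$, see \cite[Theorems 4.12 and 5.2]{AF}.

\smallskip\noindent
(S) {\em If $m>n/2$ is an integer, then every $v\in H^m(U)$ has a continuous
representative, and}
\[
 \sup_U|v|+\sup_{X\ne Y}\frac{|v(X)-v(Y)|}{|X-Y|^{1/2}}
 \le C_{m,n}\bigl(\|v\|_{L^2(U)}+\|\nabla^m v\|_{L^2(U)}\bigr).
\]
The second is the Calder\'on--Zygmund theorem on spaces of homogeneous type,
see \cite[Ch.~III, \S2]{CW} and \cite[Ch.~I, \S5]{Stein}.

\smallskip\noindent
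(CZ) {\em Let $\rho(y^{-1}x)$ be a metric on $G$ for which the Haar measure is
doubling. Suppose that $Af=f*k$ has norm at most $M'$ on $L^2(G)$, that $k$ is
a locally integrable function on $G\setminus\{1\}$, and that
\begin{equation}\label{eq:H}
 \int_{\rho(x)\ge2\rho(y)}|k(y^{-1}x)-k(x)|\d x\le M'
 \qquad\text{for all }y\ne1 .
\end{equation}
Then $A$ has weak type $(1,1)$ with constant $CM'$, and its norm on $L^p(G)$
is at most $C_pM'$ for $1<p\le2$.}

\medskip
We begin with the geometry of $\rho$. Let $\pi=\bigoplus_{\xi\in\Delta_0}\xi$
and $q(x)=2^{-1/2}(\pi(x)-\mathrm I)$. Listing the real and imaginary parts of
its entries, we regard $q(x)$ as a vector in a Euclidean space $\R^N$. As
$\pi$ is unitary and $\rho^2$ is real,
\begin{equation}\label{eq:euclid}
 |q(x)-q(y)|^2=\operatorname{Re}\trace\bigl(\mathrm I-\pi(y^{-1}x)\bigr)
 =\rho^2(y^{-1}x).
\end{equation}
Hence $\rho=|q|$, and $\rho(y^{-1}x)$ is a metric. By \eqref{eq:rho} the
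homomorphism $\pi$ is injective, and therefore so is its differential. We may
thus identify the Lie algebra with $\R^n$ in such a way that
$\rho(\exp X)=|X|+O(|X|^2)$. Since the balls $B_R$ shrink to $\{1\}$ as
$R\to0$, there is $R_0>0$ such that $\exp$ is a diffeomorphism near
$\{|X|\le2R_0\}$, the inequality $|X|\le2\rho(\exp X)$ holds on this set, and
\begin{equation}\label{eq:balls}
 B_R\subset\exp(2RU)\subset B_{4R}\qquad\text{for }0<R\le R_0 .
\end{equation}
In particular, $|B_R|$ is comparable to $\min\{R^n,1\}$, and the Haar measure
is doubling. Rescaling (S) gives the following.

\begin{lemma}\label{lem:sob}
For $u\in H^\varkappa(G)$ and $R>0$ put
\[
 N_R(u)=R^{-n/2}\bigl(\|u\|_{L^2(B_{4R})}+R^\varkappa\|u\|_{H^\varkappa}\bigr).
\]
Then $|u(1)|\le CN_R(u)$, and
$|u(y)-u(1)|\le C(\rho(y)/R)^{1/2}N_R(u)$ for $y\in B_R$.
\end{lemma}

\begin{proof}
For $R\le R_0$ let $v(X)=u(\exp(2RX))$. By \eqref{eq:balls} and a change of
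variables,
\[
 \|v\|_{L^2(U)}\le CR^{-n/2}\|u\|_{L^2(B_{4R})},\qquad
 \|\nabla^\varkappa v\|_{L^2(U)}\le CR^{\varkappa-n/2}\|u\|_{H^\varkappa}.
\]
Moreover, $y=\exp(2RX)$ with $|X|\le\rho(y)/R$, so (S) gives both estimates.
The case $R=R_0$ and left translation show that
$|u(y)|\le C\|u\|_{H^\varkappa}$ and
$|u(y)-u(1)|\le C\rho(y)^{1/2}\|u\|_{H^\varkappa}$ for all $y\in G$. This
settles the case $R>R_0$, because $\varkappa-n/2\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $Tf=f*K$. The symbol of $T^*$ is $(\rhodiff^{\varkappa/2}\sigma_A)^*$, so
\eqref{eq:Hs} and the second condition in \eqref{eq:hyp} give
\begin{equation}\label{eq:gain}
 \|T^*g\|_{H^\varkappa}\le M\|g\|_2\qquad\text{for all }g\in L^2(G).
\end{equation}
For smooth $g$ we have, as a distributional pairing,
\begin{equation}\label{eq:adj}
 T^*g(y)=\int_G\overline{K(y^{-1}x)}\,g(x)\d x .
\end{equation}
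By \eqref{eq:gain} and the Sobolev embedding, $\sup|T^*g|\le CM\|g\|_2$. Hence
$K\in L^2(G)$, and \eqref{eq:adj} holds for all $g\in L^2(G)$ and $y\in G$.

As $\varkappa$ is even, $|a-b|^\varkappa$ is a homogeneous polynomial on
$\R^N\times\R^N$, say
$\sum_{|\alpha|+|\beta|=\varkappa}c_{\alpha\beta}\,a^\alpha b^\beta$. By
\eqref{eq:euclid}, the Schwartz kernel of $T$ is that of $A$ multiplied by
$|q(x)-q(y)|^\varkappa$. Therefore
$Tf=\sum c_{\alpha\beta}\,q^\alpha A(q^\beta f)$, and
\begin{equation}\label{eq:expand}
 T^*g=\sum_{|\alpha|+|\beta|=\varkappa}
 c_{\alpha\beta}\,q^\beta A^*(q^\alpha g).
\end{equation}
Now let $g$ vanish outside $B_R$, with $\|g\|_2=1$. Since $|q|=\rho$ and $A^*$
has norm at most $M$ on $L^2(G)$, it follows from \eqref{eq:expand} that
\begin{equation}\label{eq:local}
 \|T^*g\|_{L^2(B_{4R})}
 \le\sum_{|\alpha|+|\beta|=\varkappa}
 |c_{\alpha\beta}|\,(4R)^{|\beta|}MR^{|\alpha|}\le CMR^\varkappa .
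\end{equation}
By \eqref{eq:gain} and \eqref{eq:local} we have
$N_R(T^*g)\le CMR^{\varkappa-n/2}$. Lemma~\ref{lem:sob} now yields
\begin{align*}
 |T^*g(1)|&\le CMR^{\varkappa-n/2},\\
 |T^*g(y)-T^*g(1)|&\le CMR^{\varkappa-n/2}\bigl(\rho(y)/R\bigr)^{1/2}.
\end{align*}
Inserting \eqref{eq:adj} and taking the supremum over all such $g$, we obtain
\eqref{eq:size} and \eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $G\setminus\{1\}$ the kernel $k=\rho^{-\varkappa}K$ is locally integrable.
To check \eqref{eq:H}, fix $y\ne1$ and split the domain of integration into
the shells
\[
 S_j=\{x:R/2\le\rho(x)<R\},\qquad R=2^j\rho(y),\quad j\ge2 .
\]
For $x\in S_j$ the numbers $\rho(y^{-1}x)$ and $\rho(x)$ differ by at most
$\rho(y)=2^{-j}R$, so both are at least $R/4$. By the mean value theorem for
$t^{-\varkappa}$,
\[
 |k(y^{-1}x)-k(x)|\le
 CR^{-\varkappa}\bigl(|K(y^{-1}x)-K(x)|+2^{-j}|K(x)|\bigr).
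\]
As $|S_j|\le CR^n$, the Cauchy--Schwarz inequality and
Theorem~\ref{thm:kernel} give
\[
 \int_{S_j}|k(y^{-1}x)-k(x)|\d x\le CM\bigl(2^{-j/2}+2^{-j}\bigr).
\]
Summing over $j$, we get \eqref{eq:H} with $M'=CM$. Thus (CZ) proves the weak
type $(1,1)$ and the $L^p$-bound for $1<p\le2$.

Finally, $\rho^2$ is real and $\rho^2(x^{-1})=\rho^2(x)$, whence
$\rhodiff(\sigma^*)=(\rhodiff\sigma)^*$. So $A^*$ also satisfies
\eqref{eq:hyp}, and the range $2<p<\infty$ follows by duality.
\end{proof}

\bigskip
{\bf 4. Discussion.} 1.
For $\mathrm{SU}(2)$ the multiplier theorem is due to Coifman and Weiss, see
\cite{CW}. The general statement, the function $\rho$ and the operator
$\rhodiff$ are due to Ruzhansky and Wirth \cite{RW13,RW15}. Their proof
verifies a criterion of Coifman and de Guzm\'an \cite{CdG}, which in turn
rests on Calder\'on--Zygmund theory. For this they construct a family of
mollifiers, estimate its products with smooth functions in Sobolev spaces of
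negative order, and iterate a Leibniz rule for $\rhodiff$. The last step
brings in the differences of intermediate order. Here these steps and the
criterion are replaced by Lemma~\ref{lem:sob} and the expansion
\eqref{eq:expand}, whose right-hand side contains no differences of
$\sigma_A$.

2. Fischer \cite{F} proved a multiplier theorem under a H\"ormander condition
of any real order $s>n/2$. Her approach develops homogeneous Sobolev spaces on
$\widehat G$ and estimates functions of the Laplacian in them. We do not
recover that result for fractional orders. Cardona, Yeghoyan and Ruzhansky
\cite{CYR} obtain kernel estimates like \eqref{eq:H} for symbols in the
$(\rho,\delta)$-classes, using a decomposition in frequency, the Leibniz rule
and Weyl's law. On the real line, Mei \cite{Mei} has given a direct proof of
the BMO estimate by a different method, which avoids the kernel.

3. The individual devices used above are classical. Condition \eqref{eq:H},
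and its verification from $L^2$-estimates by the Cauchy--Schwarz inequality,
come from H\"ormander \cite{H}. The operator $T$ is a sum of iterated
commutators of $A$ with the components of $q$, and the gain of derivatives by
such commutators underlies Beals' characterisation of pseudo-differential
operators \cite{B}. Estimating a kernel by applying the Sobolev inequality on
the range of the operator is familiar from Agmon's work \cite{Ag}. The
contribution of this note is to combine them through \eqref{eq:euclid} and
\eqref{eq:local}.

\end{document}
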